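# The Return on Priority Violations

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much can students gain if the priorities of a few of them may be violated? In the worst case, a single violation helps almost everyone. We show that such gains are fragile, whatever the preferences, priorities and quotas. Set aside $r$ of the $n$ students at random and run Deferred Acceptance (DA) on the rest. In expectation, at most $kn/r$ of the rest prefer any given matching with $k$ violations. This yields strategy-proof mechanisms that are approximately student-optimal against all nearly stable matchings, with an error of optimal order. It also yields a tight square-root law: when turnout is uncertain, $k$ violations raise total welfare above DA by at most $O(\sqrt{nk})$. If lists also have bounded average length, every nearly stable efficient matching nearly coincides with DA. In uniform random markets, violating the priorities of $k=o(n)$ students allows a best average rank of $(1+o(1))\log(n/k)$, and every efficient matching violates the priorities of a constant fraction of students.

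## 1. What Can a Few Violations Buy?

Deferred Acceptance gives each student the best school she can obtain when all priorities are respected (Gale and Shapley, 1962). This guarantee collapses once a single exception is allowed. Kesten (2010) showed that one student, who gains nothing from her priority, can push almost everyone else down their lists. Much of the later literature asks which violations should be permitted. Ortega and Arribillaga (2026), for example, permit those against students who benefit from the improvement or could not benefit from any.

A district weighing such a reform also needs to know how many violations a given gain requires. Could a clever mechanism deliver large gains, or full efficiency, while wronging a negligible share of students? We answer this question without restricting preferences, priorities, quotas or the number of schools. Say that an assignment has *$k$ exceptions* if deleting $k$ students removes all its priority violations and all excess enrolment.

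Our main result extends the Gale–Shapley optimality theorem to such assignments (Theorem 1). Draw $r$ students by lottery, run DA on the others, and then place the drawn students. With at most $r$ extra seats, this can be done without violating a priority or leaving anyone worse off than under DA. In expectation, at most $k(n+1)/(r+1)$ students then prefer any given assignment with $k$ exceptions. Without extra seats, a suitable $r$ gives the bound $2\sqrt{nk}$. Both mechanisms are strategy-proof, and no mechanism improves the order of either bound (Proposition 1).

A small random fall in demand therefore reproduces almost everything that a few well-chosen exceptions achieve. DA's welfare is monotone in demand, so it cannot jump at many levels of demand. Hence, if turnout is uncertain, $k$ exceptions raise total welfare by $O(\sqrt{nk})$ at most (Theorem 2). Justifiable Pareto improvements attain this rate (Proposition 2).

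The same argument shows when efficiency and stability are approximately compatible. With uncertain turnout and lists of bounded average length, a nearly stable efficient matching exists only if DA is itself close to an efficient matching (Theorem 3).

Finally, we determine the trade-off in the uniform random market (Theorem 4). The best average rank with $k=o(n)$ exceptions is $(1+o(1))\log(n/k)$, and every efficient matching has linearly many exceptions.

**Outline.** Related work is reviewed in Section 2, and Section 3 sets up the model. Section 4 presents the lottery theorem and the square-root law. Sections 5, 6 and 7 treat efficient matchings, random markets and incentives, and Section 8 closes with open questions. The longer proofs are in the appendices.

## 2. Literature

Stability and efficiency are compatible for all preferences only under restrictive priority structures (Ergin, 2002). Proposed relaxations of stability include consent, which underlies Efficiency-Adjusted DA (EADA; Kesten, 2010), legality (Ehlers and Morrill, 2020), priority-neutrality (Reny, 2022) and justifiability (Ortega and Arribillaga, 2026). Abdulkadiroğlu et al. (2020), Doğan and Ehlers (2021) and Knipe and Ortega (2025) compare efficient mechanisms by their blocking pairs. To our knowledge, no earlier result bounds the gains from a given number of violations for arbitrary preferences.

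The closest quantitative results concern specific random markets. Ashlagi, Kanoria and Leshno (2017) show that a small imbalance has a large effect on DA. Ortega, Zhao and Ziegler (2026) show that EADA lowers the expected average rank from order $\log n$ to $O(\log\log n)$. Theorem 4 gives the number of violations that any such reduction requires. Che and Tercieux (2019) construct a mechanism that is asymptotically efficient and asymptotically stable. Their stability notion bounds the fraction of student–school pairs that block, so it allows every student to suffer a violation. Azevedo and Leshno (2016) prove that stable matchings are generically unique and continuous when a fixed set of schools grows large. Theorem 2 is in that spirit, but is quantitative and allows any number of schools of any size.

Our results also cover capacity expansion (Afacan, Dur and Van der Linden, 2024; Bobbio et al., 2021). Placing extra seats optimally is hard even to approximate (Bobbio et al., 2022). Theorem 1 compares the optimum with a simple mechanism that has more resources, in the manner of Bulow and Klemperer (1996).

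The proofs borrow several tools. Truncations and rejection chains are used by Immorlica and Mahdian (2005) and Kojima and Pathak (2009). The double counting in Lemma 3 is the sampling lemma of Clarkson (1995) and Gärtner and Welzl (2001). The union bound in Theorem 3 is the sample-compression argument of Littlestone and Warmuth (1986). The new step is Lemma 2, which gives DA the structure these arguments need.

## 3. Model

There is a set $I$ of $n$ students and a finite set $S$ of schools. School $s$ has a quota $q_s\ge 0$ and a strict priority order over students. Student $i$ has a strict preference $\succ_i$ over $S$ and the outside option $s_\emptyset$, and $\mathrm{rk}_i(s)$ is the position of $s$ in it. Her *list* consists of the schools she prefers to $s_\emptyset$. Lists are non-empty, and $N\ge n$ denotes their total length. Logarithms are natural.

An *assignment* $\mu$ gives each student a school on her list or $s_\emptyset$. It uses $\sum_s(|\mu^{-1}(s)|-q_s)^+$ *extra seats*, and it is a *matching* if it uses none. Student $j$ *violates the priority* of $i$ if $\mu_j\succ_i\mu_i$ and $i$ has higher priority than $j$ at $\mu_j$. An assignment *weakly dominates* another if every student weakly prefers it. A matching is *efficient* if no other matching weakly dominates it. The distance $d(\mu,\nu)$ is the number of students with $\mu_i\ne\nu_i$.

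**Deferred Acceptance.** In DA, a student who is not currently held applies to the next school on her list, if there is one. A school that exceeds its quota rejects its lowest-priority applicant. For $X\subseteq I$, let $\mathrm{DA}(X)$ be the outcome when only the students in $X$ take part. DA violates no priority and is strategy-proof (Dubins and Freedman, 1981; Roth, 1982). We use two other classical facts.

**Lemma 1.**

1. *The outcome of DA and its set of rejections do not depend on the order of applications. Hence, for $X\subseteq Y$, every rejection in $\mathrm{DA}(X)$ also occurs in $\mathrm{DA}(Y)$, and $\mathrm{DA}_i(X)\succeq_i\mathrm{DA}_i(Y)$ for $i\in X$.*
2. *$\mathrm{DA}(X)$ weakly dominates every matching $\mu$ of $X$ that violates no priority.*

*Proof.* Order independence is due to McVitie and Wilson (1971). The rest of part 1 follows by letting $X$ apply first. For part 2, consider the first time that some student $i$ is rejected by $s=\mu_i$. Then $s$ holds $q_s$ students of higher priority, and one of them, $j$, has $\mu_j\neq s$. Since $j$ has not been rejected by $\mu_j$, she prefers $s$ to it. So $i$ violates her priority under $\mu$, a contradiction. ∎

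**Counting exceptions.** We measure instability in the way most favourable to the reformer.

**Definition 1.** A set $V$ of students is a *set of exceptions* for $\mu$ if the restriction of $\mu$ to the other students respects all quotas and violates no priority. Let $\tau(\mu)$ be the smallest size of such a set.

For a matching, $\tau(\mu)$ is at most the number of students whose priority is violated, and hence at most the number of blocking pairs. It is also at most the number of students who violate a priority. For an assignment without violations, $\tau(\mu)$ is the number of extra seats. Our upper bounds on gains therefore hold for each of these measures.

The following example, of the kind studied by Kesten (2010), shows what one exception can do.

**Example 1.** There are $n-1$ schools with one seat each. For $j<n$, student $i_j$ lists $s_{j+1}$ and then $s_j$, where $s_n$ means $s_1$, and she has top priority at $s_j$. Student $i_n$ lists only $s_1$, where she has second priority. The table shows $n=5$, with DA in bold.

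| $i_1$ | $i_2$ | $i_3$ | $i_4$ | $i_5$ | | $s_1$ | $s_2$ | $s_3$ | $s_4$ |
|---|---|---|---|---|---|---|---|---|---|
| $s_2$ | $s_3$ | $s_4$ | $s_1$ | $s_1$ | | $\boldsymbol{i_1}$ | $\boldsymbol{i_2}$ | $\boldsymbol{i_3}$ | $\boldsymbol{i_4}$ |
| $\boldsymbol{s_1}$ | $\boldsymbol{s_2}$ | $\boldsymbol{s_3}$ | $\boldsymbol{s_4}$ | $\boldsymbol{s_\emptyset}$ | | $i_5$ | $i_1$ | $i_2$ | $i_3$ |
| | | | | | | $i_4$ | | | |

Student $i_n$ displaces $i_{n-1}$, who displaces $i_{n-2}$, and so on until $i_1$ displaces $i_n$. Violating only the priority of $i_n$ gives all other students their first choice.

## 4. Results

### 4.1 A Lottery Against All Exceptions

Fix an assignment $\mu$ and a set $R\subseteq I$. Let $P^R$ be the problem in which each $i\in R$ deletes from her list every school worse than $\mu_i$. Define

$$U(R)=\{i\in I:\ \mu_i\text{ is a school that rejects } i\text{ when DA is run on }P^R\}.$$

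These truncations are only a device for the proof.

**Lemma 2.** *For every $R\subseteq I$ and $i\in I$:*

1. *$|U(R)\cap R|\le\tau(\mu)$.*
2. *$i\in U(R\cup\{i\})$ if and only if $i\in U(R\setminus\{i\})$. Moreover, $U(R)=U(U(R)\cap R)$.*
3. *If $i\notin U(R)$, then $\mathrm{DA}_i((I\setminus R)\cup\{i\})\succeq_i\mu_i$.*

*Proof.* [Part 1] Let $V$ be a smallest set of exceptions, and let the students outside $V$ apply first. With their true lists, none is rejected by her $\mu$-school, by Lemma 1(2). The same steps are therefore valid in $P^R$.

Now let the members of $V$ enter $P^R$ one at a time. Each application causes at most one rejection, so each entry starts a single chain of applications. If a member of $R$ is rejected by her $\mu$-school, her list is exhausted and the chain ends. Each entry thus adds at most one student to $U(R)\cap R$.

[Part 2] A complete run in which $i$ is not rejected by $\mu_i$ never uses her list below $\mu_i$. It is therefore a complete run whether or not she truncates. This gives the first claim. Applying it to all members of $R\setminus U(R)$ gives the second.

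[Part 3] By part 2 we may assume $i\notin R$. The students in $I\setminus R$ have their true lists in $P^R$. By Lemma 1(1), applied in $P^R$, student $i$ is not rejected by $\mu_i$ in $\mathrm{DA}(I\setminus R)$. ∎

So few members of $R$ lie in $U(R)$, yet whether a student lies in $U(R)$ does not depend on whether she belongs to $R$. For random $R$, the whole of $U(R)$ must then be small.

**Lemma 3.** *If $R$ is a uniformly random set of $r<n$ students, then*

$$\mathbb E|U(R)\setminus R|\le\tau(\mu)\frac{n-r}{r+1}\qquad\text{and}\qquad \mathbb E|U(R)|\le\tau(\mu)\frac{n+1}{r+1}.$$

*If instead $R$ contains each student independently with probability $\varepsilon>0$, then $\mathbb E|U(R)|\le\tau(\mu)/\varepsilon$.*

*Proof.* By parts 2 and 1 of Lemma 2,

$$\sum_{|R|=r}|U(R)\setminus R|=\sum_{|R'|=r+1}|U(R')\cap R'|\le\tau(\mu)\binom n{r+1}.$$

Dividing by $\binom nr$ gives the first bound. Adding $|U(R)\cap R|\le\tau(\mu)$ gives the second. Under independent sampling, the events $i\in R$ and $i\in U(R)$ are independent by Lemma 2(2). Hence $\varepsilon\,\mathbb E|U(R)|=\mathbb E|U(R)\cap R|\le\tau(\mu)$. ∎

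The outcome in Lemma 2(3) makes no reference to $\mu$. One mechanism can therefore compete with every $\mu$.

*The Lottery DA mechanisms.*

1. Draw a uniformly random set $R$ of $r<n$ students, independently of the reports.
2. Assign the other students by $\mathrm{DA}(I\setminus R)$.
3. Place the drawn students in one of two ways.
   - $\mathrm{LDA}^+$: call a school *open* to $i\in R$ if she outranks every student it rejected in step 2. She receives her favourite option among the open schools and $s_\emptyset$.
   - $\mathrm{LDA}^-$: run DA for $R$ on the seats left empty in step 2.

**Theorem 1.** *For every draw, both mechanisms are strategy-proof. In every problem, and for every fixed assignment $\mu$, the following hold.*

1. *$\mathrm{LDA}^+$ violates no priority, weakly dominates DA and uses at most $r$ extra seats. The expected number of students who strictly prefer $\mu$ to its outcome is at most*
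$$\tau(\mu)\,\frac{n+1}{r+1}.$$
2. *$\mathrm{LDA}^-$ uses no extra seat and violates the priorities of drawn students only. The expected number of students who strictly prefer $\mu$ to its outcome is at most*
$$r+\tau(\mu)\,\frac{n-r}{r+1}.$$
*If $\tau(\mu)\le k<n$ and $r=\lfloor\sqrt{nk}\rfloor$, this is at most $2\sqrt{nk}$.*

*Proof.* A student outside $R$ faces DA. A student in $R$ cannot affect step 2, and then either chooses from a fixed menu or faces DA. This proves strategy-proofness.

[Part 1] Only drawn students can require extra seats. Suppose $i$ prefers $s$ to her assignment. Then in step 2 school $s$ rejected either $i$ or someone who outranks her. Every student assigned to $s$ outranks all students it rejected, so no priority is violated.

Next we claim that $\mathrm{LDA}^+_i\succeq_i\mathrm{DA}_i((I\setminus R)\cup\{i\})$. For $i\notin R$ the two are equal. For $i\in R$, suppose the right-hand side is a school $s$. By Lemma 1(1), everyone rejected by $s$ in step 2 is also rejected by $s$ when $i$ is added. Since $s$ holds $i$ at the end of that run, she outranks them all. So $s$ is open to her, and the claim follows.

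The claim and Lemma 1(1) show that $\mathrm{LDA}^+$ weakly dominates $\mathrm{DA}(I)$. The claim and Lemma 2(3) show that every student who prefers $\mu$ lies in $U(R)$. Lemma 3 gives the bound.

[Part 2] A student outside $R$ desires only schools that rejected her. These were filled in step 2 with students of higher priority, so her priority is not violated. By Lemma 2(3), every student who prefers $\mu$ lies in $R$ or in $U(R)\setminus R$. Lemma 3 again gives the bound. ∎

In Example 1, the rejection chain stops at the drawn student with the largest index. Under $\mathrm{LDA}^+$, only students with larger indices can miss their first choice, and there are about $n/(r+1)$ of them. The lottery recovers almost the whole gain without identifying $i_n$.

Neither bound can be improved beyond a constant factor, even by a designer who knows all preferences.

**Proposition 1.** *Let $n=cg$ with integers $g\ge2$ and $1\le k\le c$. There is a problem with unit quotas and lists of length at most two with the following property. For every random assignment $\nu$, some matching $\mu$ with $\tau(\mu)\le k$ is strictly preferred to $\nu$, in expectation, by at least*

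1. *$kn/(4c)$ students, if $\nu$ always weakly dominates DA and uses at most $c/2$ extra seats;*
2. *$\min\{c/2,\ kn/(4c)\}$ students, if $\nu$ is always a matching.*

Taking $c=2r$ in part 1 gives $kn/(8r)$. Taking $c=\sqrt{nk}$ in part 2 gives $\sqrt{nk}/4$.

*Proof.* Form $c$ separate blocks, each with students $1,\dots,g$ and schools $s_1,\dots,s_{g-1}$. Student $j$ lists $s_{j-1}$ and then $s_j$, omitting a school that does not exist. School $s_j$ ranks $j$ above $j+1$. DA assigns $j$ to $s_j$ and leaves $g$ unassigned.

For a set $K$ of $k$ blocks, define $\mu^K$ from DA by unassigning student 1 in each block of $K$ and moving every other student $j$ there to $s_{j-1}$. Then $\tau(\mu^K)\le k$.

Call a block *intact* under $\nu$ if it uses no extra seat and none of its students prefers DA. By induction on $j$, $\nu$ equals DA on an intact block. Each intact block in $K$ therefore has $g-1\ge g/2$ students who prefer $\mu^K$.

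If at least $c/2$ blocks are intact in expectation, averaging over $K$ gives a matching $\mu^K$ preferred by at least $kg/4=kn/(4c)$ students in expectation. This always applies in case 1. If it does not apply in case 2, more than $c/2$ students prefer DA in expectation, and we take $\mu$ to be DA. ∎

### 4.2 The Square-Root Law

The large gain in Example 1 requires almost every student to be present. We now show that, in every problem, large gains from few exceptions require a coincidence of this kind.

**Uncertain turnout.** Fix any problem. A turnout rate $p\in[0,1]$ is drawn from a distribution with density at most $D$, so $D\geq1$. Each student then takes part independently with probability $p$. Let $X$ be the set of participants. A *rule* selects an assignment $\mu$ of $X$. It may observe $p$, $X$ and all true preferences, and it may randomize.

**Theorem 2.** *Under uncertain turnout, every rule with $\mathbb E\,\tau(\mu)\le k$ satisfies the following.*

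1. *For any utilities $u_i$ with values in $[0,1]$ that are weakly increasing in $\succ_i$,*
$$\mathbb E\sum_{i\in X}\big(u_i(\mu_i)-u_i(\mathrm{DA}_i(X))\big)^+\le2\sqrt{Dnk}.$$
2. *The expected number of students who strictly prefer $\mu$ to $\mathrm{DA}(X)$ is at most $2\sqrt{DNk}$.*

The proof is in Appendix A, and its idea is as follows. By Lemma 3, all but $k/\varepsilon$ students would gain as much from a random $\varepsilon$-fall in turnout as they gain from $\mu$. DA's welfare is monotone in turnout and varies by at most $n$, so on average such a fall is worth at most $D\varepsilon n$. Balancing the two terms gives the square root.

Thus a total gain of $\gamma n$ requires at least $\gamma^2n/(4D)$ exceptions on average. The theorem ignores losses, so it also covers rules that make some students worse off. It applies equally to $k$ optimally placed extra seats.

The rate is attained within the class of Ortega and Arribillaga (2026). They call a matching that weakly dominates DA *justifiable* if each student whose priority is violated either gains from it or gains from no matching that weakly dominates DA.

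**Proposition 2.** *Let $p$ be uniform on $[a,b]\subseteq[0,1]$, let $D=1/(b-a)$, and fix $p_0\in(a,b)$. For every even $g$ and every multiple $n$ of $g$, there are a problem with lists of length two and a rule selecting justifiable matchings such that*

- *$\mathbb E\,\tau(\mu)\le k$, where $k=(1+o(1))Dn/g^2$, and*
- *$(p_0+o(1))\sqrt{Dnk}$ students move from their second choice to their first, in expectation.*

*Here $o(1)$ refers to $g\to\infty$, uniformly in $n$.*

The construction is in Appendix B.

## 5. The Limits of Efficiency

Theorem 2 bounds the number of students who gain relative to DA. If the rule is efficient, we can also bound the number who lose. The rule need not dominate DA, so the next result covers Top Trading Cycles and serial dictatorships as well as EADA with full consent.

**Theorem 3.** *Under uncertain turnout, let a rule always select an efficient matching of $X$, and let $\mathbb E\,\tau(\mu)\le k$ with $1\le k\le n$. Then*

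$$\mathbb E\,d(\mu,\mathrm{DA}(X))\le9\sqrt{DNk\log(eN/k)}.$$

Appendix C has the proof. Once the exceptions and their seats are removed, an efficient matching must equal DA on what remains. So we must bound the harm done by removing a few seats. We compare this with the harm done by adding random students, using Lemma 2 in the larger market. The logarithm arises because the rule chooses the seats after seeing who takes part.

Recall that DA's *envy digraph* has an edge $i\to j$ whenever $i$ prefers $j$'s DA school to her own.

**Corollary 1.** *Consider a sequence of problems with uncertain turnout in which $n\to\infty$ while $D$ and $N/n$ stay bounded.*

1. *An efficient rule with $\mathbb E\,\tau(\mu)=o(n)$ exists if and only if the expected distance from $\mathrm{DA}(X)$ to the nearest efficient matching is $o(n)$.*
2. *If the envy digraph contains $\Omega(n)$ disjoint cycles in expectation, every efficient rule violates the priorities of $\Omega(n)$ students in expectation.*

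*Proof.* Theorem 3 gives necessity in part 1. For sufficiency, the students on whom $\mu$ differs from DA form a set of exceptions, so $\tau(\mu)\le d(\mu,\mathrm{DA}(X))$. For part 2, an efficient matching must differ from DA somewhere on every cycle. Its expected distance from DA is therefore $\Omega(n)$, and Theorem 3 gives $\mathbb E\,\tau(\mu)=\Omega(n)$. ∎

## 6. Performance in Random Markets

The *uniform market* has $n$ students and $n$ schools with one seat each. Lists are complete, and all preferences and priorities are independent and uniformly random. Every student takes part. Let

$$\rho_n(k)=\mathbb E\ \min\Big\{\frac1n\sum_i\mathrm{rk}_i(\mu_i):\ \mu\text{ a matching with }\tau(\mu)\le k\Big\}.$$

**Theorem 4.** *There are absolute constants $C,c>0$ such that the following hold in the uniform market.*

1. *For all integers $1\le k\le n$,*
$$\log\frac nk-2\log\log\frac{en}k-C\ \le\ \rho_n(k)\ \le\ \log\frac nk+C.$$
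*The upper bound is achieved by violating the priorities of at most $k$ students.*
2. *With probability tending to one, every efficient matching has $\tau(\mu)\ge cn$.*

The proof is in Appendix D. Lemma 3 replaces the minimum over all nearly stable matchings by one run of DA with $r$ students removed, where the average rank is about $\log(n/r)$. For part 2, every efficient matching gives about a quarter of the students or more one of their top nine schools. DA with a small fraction of students removed does not.

Halving DA's average rank thus requires $n^{1/2-o(1)}$ exceptions. An average rank of $o(\log n)$ requires $n^{1-o(1)}$, and a bounded average rank requires $\Omega(n)$.

In the simulations of Ortega and Arribillaga (2026), EADA with full consent produces 8.9, 18.3 and 37.0 violations on average for $n=50$, $100$ and $200$. Part 2 shows that no efficient mechanism avoids linear growth.

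## 7. Incentives

No strategy-proof mechanism Pareto-dominates DA at the given quotas (Abdulkadiroğlu, Pathak and Roth, 2009). Theorem 1 is consistent with this, since $\mathrm{LDA}^+$ uses extra seats and $\mathrm{LDA}^-$ can hurt the drawn students.

When $k=o(n)$, however, these concessions are negligible. With $r=\lfloor\sqrt{nk}\rfloor$, a strategy-proof mechanism serves all but $o(n)$ students, in expectation, as well as any given matching with $k$ exceptions. For reforms with few violations, strategy-proofness therefore costs almost nothing.

The impossibility results do not rely on truthful reporting. They apply to any individually rational equilibrium outcome of any mechanism, with violations and efficiency judged by true preferences. They also limit how far a small coalition can help outsiders under DA.

**Corollary 2.** *Under uncertain turnout, let a coalition of at most $k$ participants submit arbitrary lists to DA while the others are truthful. Even if the coalition is chosen with full knowledge of the market, at most $2\sqrt{DNk}$ other students gain in expectation.*

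*Proof.* Take the manipulated outcome and unassign the coalition. The coalition is a set of exceptions for the resulting matching, so Theorem 2 applies. ∎

## 8. Conclusion

A few well-chosen priority violations achieve little that a lottery cannot achieve with a somewhat larger budget. When turnout is uncertain, they achieve little at all. A reform that substantially improves on DA at the given quotas must then violate the priorities of a non-vanishing share of students, so the question of which violations are justifiable cannot be avoided by making them rare.

Our results concern orders of magnitude. The constants are not optimized, and the constant $c$ in Theorem 4 is very small. We do not know whether the logarithm in Theorem 3 is needed, or what the second-order term in Theorem 4 is. Priorities with ties are not covered.

## Appendix A. Proof of Theorem 2

Let $v_i$ be a function on student $i$'s options that is weakly increasing in $\succ_i$ and takes values in $[0,m_i]$. Put $M=\sum_i m_i$. We use two choices:

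- *Utilities:* $v_i=u_i$, so $M=n$.
- *Positions:* $v_i(s)$ is the number of schools on $i$'s list that she ranks weakly below $s$, so $M=N$.

Let $X_x$ contain each student independently with probability $x$, and define

$$H(x)=\sum_{i\in I}\mathbb E\,v_i\big(\mathrm{DA}_i(X_x\cup\{i\})\big).$$

By Lemma 1(1), $H$ is non-increasing, with values in $[0,M]$. Extend it by $H(0)$ to the left of $[0,1]$ and by $H(1)$ to the right. For $\varepsilon>0$,

$$\int_{\mathbb R}\big(H(x-\varepsilon)-H(x)\big)\,dx=\varepsilon\big(H(0)-H(1)\big)\le\varepsilon M.$$

The integrand is non-negative and the density of $p$ is at most $D$. Hence

$$\mathbb E[H(p-\varepsilon)-H(p)]\le D\varepsilon M\qquad\text{and}\qquad\mathbb E[H(p)-H(p+\varepsilon)]\le D\varepsilon M.\tag{1}$$

Fix $\varepsilon\in(0,1]$. After $p$, $X$ and $\mu$ are realized, obtain $X^-$ by deleting each member of $X$ independently with probability $\varepsilon$. Let

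$$W=\{i\in X:\mu_i\succ_i\mathrm{DA}_i(X^-\cup\{i\})\}.$$

Lemmas 2(3) and 3, applied to the problem restricted to $X$, give $\mathbb E|W|\le k/\varepsilon$. For $i\in I$ put

$$\Delta_i=v_i\big(\mathrm{DA}_i(X^-\cup\{i\})\big)-v_i\big(\mathrm{DA}_i(X\cup\{i\})\big)\ge0.$$

Given $p$, the set $X^-$ is distributed as $X_{p(1-\varepsilon)}$, and $p(1-\varepsilon)\ge p-\varepsilon$. So (1) gives $\mathbb E\sum_i\Delta_i\le D\varepsilon M$.

With utilities, a student in $W$ gains at most 1 from $\mu$, and a student $i\in X\setminus W$ gains at most $\Delta_i$. With positions, every $i\in X\setminus W$ who prefers $\mu$ to $\mathrm{DA}(X)$ has $\Delta_i\ge1$. In both parts, the quantity to be bounded is therefore at most

$$k/\varepsilon+D\varepsilon M.\tag{2}$$

We may assume $k\le n$, since $\tau(\mu)\le n$. Take $\varepsilon=\sqrt{k/(DM)}\le1$, or let $\varepsilon\to0$ if $k=0$. ∎

## Appendix B. Proof of Proposition 2

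Form $n/g$ separate blocks. Each has $g$ students and two schools with quota $q=\lfloor p_0g/2\rfloor$. Half the students list the schools in one order and half in the other. Each school gives priority to the students who list it second, with an arbitrary order within each type. Call a block *critical* if exactly $2q+1$ of its students take part.

In a critical block, DA fills both schools and leaves one student unassigned. The minority type has $x\le q$ participants, so none of them is rejected by her second choice. The unassigned student is therefore of the majority type. Her second choice rejected her, so it holds $q$ majority students. Hence all $x$ minority students are at their own second choice.

In each critical block, the rule swaps these $x$ students with $x$ of the $q$ majority students at the other school. It selects the majority students with the highest priority at their first choice. Elsewhere it follows DA.

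In a critical block, $2x$ students move from their second choice to their first. The majority students left at their second choice are outranked by everyone at their first choice. So only the unassigned student suffers a violation. She gains from no matching that weakly dominates DA, because the other $2q$ participants must keep all the seats. The outcome is therefore justifiable, and $\tau(\mu)$ is at most the number of critical blocks.

A block is critical with probability

$$D\int_a^b\binom g{2q+1}p^{2q+1}(1-p)^{g-2q-1}dp=\frac D{g+1}\Pr\big(\mathrm{Beta}(2q+2,g-2q)\in[a,b]\big).$$

This is $(1+o(1))D/g$, since the Beta variable converges in probability to $p_0$. The expected number of critical blocks is thus $k=(1+o(1))Dn/g^2$.

Given that a block is critical, the number of participants of one type is hypergeometric, with mean $q+\frac12$ and variance at most $g$. So the conditional mean of $2x$ is $p_0g+O(\sqrt g)$. The expected number of students who move up is $(p_0+o(1))gk=(p_0+o(1))\sqrt{Dnk}$. ∎

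## Appendix C. Proof of Theorem 3

Let $\ell=\log(eN/k)\ge1$ and $\varepsilon=\sqrt{k\ell/(DN)}$. Since $k\ell\le N$, we have $\varepsilon\le1$. We use the position functions of Appendix A.

By (2), at most $k/\varepsilon+D\varepsilon N$ students prefer $\mu$ to $\mathrm{DA}(X)$ in expectation. It remains to count the *losers*, who prefer $\mathrm{DA}(X)$ to $\mu$. The event $p>1-\varepsilon$ has probability at most $D\varepsilon$, so it contributes at most $D\varepsilon N$ expected losers.

**Step 1** [A larger market]. If $p\le1-\varepsilon$, obtain $X^+$ from $X$ by adding each absent student independently with probability $\varepsilon/(1-p)$. Given $p$, the set $X^+$ is distributed as $X_{p+\varepsilon}$. Given $p$ and $X^+$, the set $R=X^+\setminus X$ contains each member of $X^+$ independently with probability $\varepsilon/(p+\varepsilon)\ge\varepsilon$.

Let $\nu=\mathrm{DA}(X^+)$. Every loser either prefers $\mathrm{DA}(X)$ to $\nu$ or belongs to

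$$L=\{i\in X:\nu_i\succ_i\mu_i\}.$$

By (1), the first kind contributes at most $D\varepsilon N$ in expectation. Set $L=\emptyset$ when $p>1-\varepsilon$.

**Step 2** [A short description of $L$]. Let $V$ be a smallest set of exceptions for $\mu$, and let $j=|V|$. If $j=0$, then Lemma 1(2) and efficiency give $\mu=\mathrm{DA}(X)$, so $L$ is empty. Suppose $j\ge1$.

Let $F=\{(i,\mu_i):i\in V,\ \mu_i\in S\}$, a set of at most $j$ list entries. Let $q^F$ be the quotas left after removing the seats used by $F$, and write $\mathrm{DA}^F$ for DA with these quotas.

By Lemma 1(2), $\mathrm{DA}^F(X\setminus V)$ weakly dominates $\mu$ on $X\setminus V$. Combined with $\mu$ on $V$ it is a matching of $X$, so efficiency forces equality. By Lemma 1(1),

$$\mu_i=\mathrm{DA}^F_i(X\setminus V)\succeq_i\mathrm{DA}^F_i(X)\qquad\text{for } i\in X\setminus V.\tag{3}$$

Apply Lemma 2 to the assignment $\nu$ in the problem with students $X^+$ and quotas $q^F$. Write $U_F$ for the resulting map. Since $\nu$ violates no priority and uses at most $j$ extra seats there, it has at most $j$ exceptions.

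By (3) and Lemma 2(3), $L\setminus V\subseteq U_F(R)\setminus R$. Let $B=U_F(R)\cap R$. By parts 1 and 2 of Lemma 2, $|B|\le j$ and $U_F(R)\setminus R=U_F(B)\setminus B$. Thus

$$|L|\le j+|A|,\qquad\text{where } A=U_F(B)\setminus B\text{ is disjoint from }R.\tag{4}$$

**Step 3** [A union bound]. Condition on $p$ and $X^+$. For $1\le j\le n$, let $\mathcal A_j$ be the family of all sets $U_F(B)\setminus B$, where $B\subseteq X^+$ has at most $j$ members and $F$ is a set of at most $j$ list entries that respects the quotas. This family does not depend on $R$, and it has at most $(eN/j)^{2j}$ members. A member $A$ is disjoint from $R$ with probability at most $e^{-\varepsilon|A|}$.

Let $f(j)=3j\log(eN/j)$, with $f(0)=0$. Let $Z$ be the largest value of $(\varepsilon|A|-f(j))^+$ over all $j\geq1$ and all $A\in\mathcal A_j$ disjoint from $R$, or zero if there are none. For $z\ge0$,

$$\Pr(Z>z)\le\sum_{j=1}^n(eN/j)^{2j}e^{-f(j)-z}\le e^{-z}\sum_{j\ge1}e^{-j}\le e^{-z}.$$

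So $Z$ has conditional mean at most 1. By (4), $|L|\le\tau(\mu)+(f(\tau(\mu))+Z)/\varepsilon$. Since $f$ is increasing and concave on $[0,N]$,

$$\mathbb E|L|\le k+\frac{3k\ell+1}{\varepsilon}\le\frac{5k\ell}\varepsilon.$$

Adding all the contributions gives

$$\mathbb E\,d(\mu,\mathrm{DA}(X))\le\frac{6k\ell}{\varepsilon}+3D\varepsilon N=9\sqrt{DNk\ell}.\qquad∎$$

## Appendix D. Proof of Theorem 4

All implicit constants are absolute.

**Preliminaries.** Fix $1\le r<n$ and put $\lambda=\log(en/r)$. Run DA with $n-r$ students and all $n$ schools, and let $Y_i$ be the rank that student $i$ obtains.

Following Wilson (1972), generate applications by independent uniform draws of schools. A draw is *wasted* if the student has already applied to that school, and she then draws again. The process ends at the first time $T$ at which $n-r$ distinct schools have been drawn. Hence

$$n\log(n/r)-n\ \le\ \mathbb ET=n\sum_{j=r+1}^n\frac1j\ \le\ n\log(n/r).$$

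Markov's inequality, applied to the number of schools not yet drawn, gives $\Pr(T>xn)\le e^{\lambda-x}$.

We claim that

$$\mathbb EY_i^2=O(\lambda^2).\tag{5}$$

Let $i$ enter after all other students are placed, and fix $x\ge1$. Suppose she is about to apply, has made at most $n/2$ applications, and at most $xn$ draws have occurred. She picks uniformly among at least $n/2$ schools. A school with $m$ earlier applicants accepts her with probability $1/(m+1)$. By convexity, she is accepted with probability at least $1/(1+2x)$.

If that school was empty, the process ends. Otherwise she keeps it whenever one of the $r+1$ empty schools is drawn before her school is drawn again, which has probability at least $1/2$. So this application is her last with conditional probability at least $1/(6x)$.

For $1\le t<n$, apply this to her first $\lceil t/2\rceil$ applications. We get

$$\Pr(Y_i>t)\le e^{-t/(12x)}+e^{\lambda-x},$$

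and this is trivial for $t\ge n$. Taking $t=\lambda z^2$ and $x=\lambda z$ with $z\ge1$ gives $\Pr(Y_i>\lambda z^2)\le e^{-z/12}+e^{1-z}$. This proves (5).

The expected number of draws wasted by $i$ is $\mathbb E\sum_{j<Y_i}j/(n-j)$. The sum is at most $Y_i^2/n$ if $Y_i\le n/2$. Otherwise it is at most $n(1+\log n)\le4(1+\log n)Y_i^2/n$. By (5), the expected total number of wasted draws is $O((1+\log n)^3)$. Therefore

$$n\log(n/r)-O(n)\ \le\ \mathbb E\sum_iY_i\ \le\ n\log(n/r).\tag{6}$$

**[Part 1, lower bound]** Let $\ell=\log(en/k)$ and $r=\lceil k\ell^2\rceil\le2k\ell^2$. If $r\ge n$, then $\log(n/k)-2\log\ell\le\log2$ and there is nothing to prove. Otherwise $\lambda\le\ell$.

Let $\mu$ attain the minimum in the definition of $\rho_n(k)$. Draw a uniform $r$-set $R$ independently of the market, and let $Y_i$ be the ranks under $\mathrm{DA}(I\setminus R)$. Let $W$ be the set of students outside $R$ who prefer $\mu$ to $\mathrm{DA}(I\setminus R)$. Lemmas 2(3) and 3, applied in each realized market, give $\mathbb E|W|\le kn/r\le n/\ell^2$. By the Cauchy–Schwarz inequality, (5) and (6),

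$$\mathbb E\sum_i\mathrm{rk}_i(\mu_i)\ \ge\ \mathbb E\sum_{i\notin R}Y_i-\Big(\mathbb E|W|\cdot\mathbb E\sum_{i\notin R}Y_i^2\Big)^{1/2}\ \ge\ n\log\frac nr-O(n).$$

Since $r\le2k\ell^2$, the lower bound follows.

**[Part 1, upper bound]** Fix a set $V$ of $k$ students and run DA on the others. By (6), their expected total rank is at most $n\log(n/k)$. The set of $k$ empty schools is independent of the preferences of $V$.

Match $V$ to these schools so as to minimize the sum of ranks, computed among these $k$ schools only. Nikzad (2022) proves that, with $k$ agents who rank $k$ objects independently and uniformly, the expected minimum sum of ranks is $O(k)$.

Given the relative rankings, a student's $j$-th choice among the $k$ schools has expected position $j(n+1)/(k+1)$ in her full list. So $V$ adds $O(n)$ to the expected total rank. No student outside $V$ desires one of these schools, so only priorities of $V$ are violated.

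**[Part 2]** Call a student *well placed* if she receives one of her top nine schools. We write "w.h.p." for "with probability tending to one".

**Step 1** [W.h.p., every efficient matching has at least $n/4-1$ well-placed students]. For a fixed set $A$ of $\lfloor n/2\rfloor$ schools, a student's top nine all lie in $A$ with probability at most $2^{-9}$. The probability that this holds for at least $n/4$ students, for some $A$, is at most $4^n2^{-9n/4}\to0$. Suppose it does not happen.

An efficient matching assigns everyone and has no envy cycle. So the students can be ordered in such a way that each envies only earlier ones. Let $A$ be the set of schools held by the first $\lfloor n/2\rfloor$ students. Any of these students who is not well placed has her top nine in $A$. Hence at least $\lfloor n/2\rfloor-n/4$ of them are well placed.

**Step 2** [DA with few students removed]. Let $\eta=1/200$, and define $\varepsilon$ by $\varepsilon^{\eta/2}=1/20$, so that $\varepsilon<1/100$. Put $r=\lfloor\varepsilon n\rfloor$. We show that w.h.p. DA with $n-r$ students has fewer than $n/8$ well-placed students.

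Generate priorities from independent uniform scores in $[0,1]$, with lower scores better. Call a score *strong* if it is at most $\eta$. Since $9\eta<1/20$, w.h.p. at most $n/20$ students have a strong score at one of their top nine schools. Every other well-placed student holds a school that received no strong application.

To count such schools, extend the sequence of draws indefinitely. Attach an independent uniform score to each draw, and use it as the applicant's score if the draw is not wasted. Consider the first $t=\lfloor\frac n2\log(1/\varepsilon)\rfloor$ draws. By Chebyshev's inequality, w.h.p. $(\sqrt\varepsilon+o(1))n$ schools are never drawn, and $(\varepsilon^{\eta/2}+o(1))n$ schools are never drawn with a strong score.

The first estimate gives $T>t$, because $\sqrt\varepsilon>\varepsilon$. W.h.p. only $o(n)$ draws are wasted. So at most $n/20+o(n)$ schools receive no strong application, and at most $n/10+o(n)$ students are well placed.

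**Step 3** [Comparison]. Put $c=\varepsilon/100$. Let $\mathcal E$ be the event that the conclusion of Step 1 holds and some efficient matching $\mu$ has $\tau(\mu)<cn$. Draw a uniform $r$-set $R$ independently of the market.

Fix a market in $\mathcal E$ and such a matching $\mu$. By Lemmas 2(3) and 3, the expected number of students outside $R$ who prefer $\mu$ to $\mathrm{DA}(I\setminus R)$ is at most $cn^2/(r+1)\le n/100$. With probability at least $1/2$ over $R$, there are at most $n/50$ of them. For large $n$, $\mathrm{DA}(I\setminus R)$ then has at least

$$\frac n4-1-\frac n{100}-\frac n{50}\ \ge\ \frac n8$$

well-placed students. By Step 2, this has unconditional probability $o(1)$. Hence $\Pr(\mathcal E)\to0$, which together with Step 1 proves part 2. ∎
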